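\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bm}{\boldsymbol m}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GS}{GS}
\DeclareMathOperator{\BG}{BG}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ev}{Ev}
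\DeclareMathOperator{\conv}{conv}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title[Refined tropical invariants with contact conditions]{Refined tropical invariants with contact conditions in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a refined tropical invariant of G\"ottsche--Schroeter type for every toric surface, every genus, and any number of contact conditions of arbitrary orders. It counts tropical curves through an arbitrary generic configuration with products of vertex weights, and it agrees with the previously known invariants of this type. For points and contact elements, its value at $y=1$ is the characteristic number, with no restriction on the surface or the genus. For contacts of higher order the same is true in genus $0$ and $1$. An example in the appendix shows that it fails in genus $3$.
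\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mikhalkin's correspondence theorem \cite{Mi} expresses the number of curves of given degree and genus through points of a toric surface as a weighted number of plane tropical curves. Block and G\"ottsche \cite{BG} replaced the vertex multiplicities by quantum integers in a variable $y$. The resulting count is independent of the points \cite{IM}, and Bousseau \cite{Bou} identified it with a series of Hodge integrals.

G\"ottsche and Schroeter \cite{GS} found a similar invariant for rational tropical curves with $n_1$ marked points on edges and $n_2$ marked points at vertices, and Schroeter and Shustin \cite{SS} extended it to genus one. Shustin and Sinichkin \cite{ShS} related these invariants to the \emph{characteristic numbers} $CN_g(P,(n_1,n_2))$, which count curves of genus $g$ with Newton polygon $P$ through $n_1$ points and $n_2$ contact elements. They constructed the refined invariant for arbitrary generic points when $g\le1$ or $n_2\le1$, and for points in Mikhalkin position when $P$ is $h$-transversal. The latter case was found independently by M\'evel \cite{Me}. They proved that the value at $y=1$ is the characteristic number when $g=0$ or $P$ is $h$-transversal, and announced this for $g=1$. For $g\ge2$ and $n_2\ge2$, \cite[Proposition A.3]{ShS} asserts that there is no local invariant of this type. The sequel \cite{ShS2} treats arbitrary genus with the special constraints placed on the toric boundary.

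Here we remove all these restrictions. We also allow the $j$-th constraint to be a jet of any length $k_j$, so that $k_j=1$ is a point and $k_j=2$ is a contact element. Our results are as follows.
\begin{itemize}
\item For every degree, every genus and all $k_1,\dots,k_n$, there is a refined count of tropical curves, with weights that are products over the vertices, which is the same for all generic configurations of points (Theorem \ref{t:inv} in Section \ref{s:def}). The weights of the marked vertices are determined by a finite recursion (Theorem \ref{t:weights}).
\item For points and contact elements the weights are given by closed formulas, and the count equals those of \cite{GS,SS,ShS,Me} wherever the latter are defined (Propositions \ref{p:explicit} and \ref{p:compare}). The obstruction used in the proof of \cite[Proposition A.3]{ShS} turns out to vanish (Remark \ref{r:nogo}).
\item For points and contact elements, the value at $y=1$ is the characteristic number for \emph{every} polygon and \emph{every} genus. For $g\le1$ this holds for jets of all lengths (Theorem \ref{t:cn} in Section \ref{s:def}).
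\item The last statement does not extend to all lengths and all genera at once: it fails for two jets of length three in genus three (Proposition \ref{p:fail} in Appendix \ref{s:app}). We do not decide the case of genus two with a jet of length at least three.
\end{itemize}
The correspondence concerns total numbers. Individual tropical curves may have negative weights.

We refine by means of $\lambda$-classes, following Bousseau \cite{Bou}. This method was applied to the rational refined descendants of \cite{BS} in \cite{KSU}, and one-point invariants serve as vertex weights already in \cite{CJMR}. Instead of descendants we use invariants relative to the exceptional curves of the blow-up of the jets. They are an algebraic counterpart of the local tangency constraints that McDuff and Siegel \cite{MS} studied in genus zero. The two main steps are to prove that these invariants are enumerative, and to compute the vertex weights from a linear relation that they satisfy.

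Section \ref{s:pre} contains the definitions. Section \ref{s:enum} identifies characteristic numbers with logarithmic invariants, Section \ref{s:trop} gives a tropical formula for the latter, and Section \ref{s:ref} deals with the refined count.

\section{Preliminaries}\label{s:pre}

In this section we introduce the three counts to be compared: algebraic, tropical and logarithmic.

\subsection{Notations}
{\bf(1)} Let $\T=(\C^*)^2$. A \emph{degree} is a nonempty finite list $\Delta$ of nonzero vectors of $\Z^2$ with zero sum. The order of the list serves only as a labeling, and $\Aut\Delta$ is the group permuting equal vectors. The \emph{weight} of a vector is its lattice length, and $\Delta$ is \emph{primitive} if all weights are $1$. For a convex lattice polygon $P$, the degree $\Delta(P)$ consists of the primitive outer normals to the sides, each repeated as many times as the lattice length of its side. We write $v\wedge w=\det(v,w)$.

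{\bf(2)} We fix a degree $\Delta$ and positive integers $\bk=(k_1,\dots,k_n)$, $n\ge1$, and define $g$ by
\[|\bk|:=k_1+\dots+k_n=|\Delta|+g-1 .\]

{\bf(3)} Put
\[[m]=\frac{y^{m/2}-y^{-m/2}}{y^{1/2}-y^{-1/2}},\qquad [m]^+=\frac{y^{m/2}+y^{-m/2}}{y^{1/2}+y^{-1/2}} .\]
Let $\mathcal R$ be the ring $\Q[y^{\pm1/2}]$ with all $[m]$, $m\ge1$, inverted. We embed it in $\C[[\hbar]]$ by $y^{1/2}=e^{i\hbar/2}$, so that the value at $y=1$ is the constant term. We set $\sigma=2\sin(\hbar/2)$.

\subsection{Characteristic numbers}
A \emph{jet of length $k$} is a subscheme of $\T$ supported at a point and given in suitable local coordinates by the ideal $(\eta,\xi^k)$. Such jets form an irreducible variety of dimension $k+1$. Let $Z_1,\dots,Z_n$ be very general jets of lengths $k_1,\dots,k_n$, with supports $p_j$ and ideals $I_j$.

The normalization of an irreducible curve $B\subset\T$ is a smooth projective curve of some genus $g_B$ with $r_B\ge2$ punctures. The pole orders of the two coordinates at the punctures form the degree of $B$; in particular, each puncture has a weight. Put $d_B=g_B+r_B-1$.

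For primitive $\Delta$, the \emph{characteristic number} $CN_g(\Delta,\bk)$ is the number of irreducible curves of degree $\Delta$ and genus $g$ that are smooth at each $p_j$ and contain each $Z_j$. The following standard dimension count (cf.\ \cite{CH}) shows that it is finite.

\begin{lemma}\label{l:dim}
Let $B\subset\T$ be an irreducible curve. If $p_j\in B$, let $o_j$ be the largest length of a subscheme of $Z_j$ lying on a smooth branch of $B$, with $o_j=1$ if no branch at $p_j$ is smooth. Put $c_j=o_j$ if $B$ is smooth at $p_j$, and $c_j=o_j+1$ otherwise. Then $d_B\ge\sum_{p_j\in B}c_j$, and in the case of equality $B$ is immersed.
\end{lemma}

\begin{proof}
Consider an irreducible family of distinct curves of constant genus and degree. A tangent vector at a general member gives a first order deformation $\delta\varphi$ of the normalization map $\varphi$, and hence a $1$-form
\begin{equation}\label{e:form}
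\omega=\varphi^*(\iota_{\delta\varphi}\Omega),
\end{equation}
where $\Omega$ is the invariant $2$-form on $\T$. The form $\omega$ has at most simple poles at the punctures, vanishes wherever $d\varphi$ does, and is nonzero if the tangent vector is. Forms with such poles constitute a space of dimension $d_B$ without base points. So the family has dimension at most $d_B$, with equality only if its general member is immersed.

Jets of length $o_j$ depend on $o_j+1$ parameters. Those lying on a given curve in the way described depend on one parameter at a smooth point, and on none at a singular point. As the $Z_j$ are very general, $B$ is a general member of a family of dimension at least $\sum c_j$.
\end{proof}

In particular, a curve of genus $g$ with Newton polygon $P$ that satisfies our conditions has at least $|\Delta(P)|$ punctures, and so has degree $\Delta(P)$. Thus, if $\bk$ consists of $n_1$ ones and $n_2$ twos, $CN_g(\Delta(P),\bk)$ is the number $CN_g(P,(n_1,n_2))$ of \cite{ShS}. As usual, curves through the fixed points of the torus action are not counted.

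\subsection{Plane tropical curves}\label{s:curves}
A \emph{tropical curve} of degree $\Delta$ is a connected metric graph $\Gamma$ with a balanced piecewise integral affine map $h:\Gamma\to\R^2$ contracting no edge, whose ends are labeled and directed by the vectors of $\Delta$. We write $a_V(E)$ for the derivative of $h$ along an edge $E$ leaving a vertex $V$, and $\wt(E)$ for its weight. These vectors form the degree $\Delta(V)$ of the vertex. The vertex is \emph{flat} if they are all parallel. For trivalent $V$ we put $\mu(V)=|a_V(E_1)\wedge a_V(E_2)|$.

Let $\bu=(u_1,\dots,u_n)$ be distinct points of $\R^2$. By duality with subdivisions of the Newton polygon, all sums of vectors $a_V(E)$ taken at vertices with a common image lie in a finite set that depends only on $\Delta$. We require that $\sum s_j\wedge u_j\ne0$ whenever $s_1,\dots,s_n$ belong to this set and are not all zero.

\begin{lemma}\label{l:bounded}
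No nonempty set $S$ of bounded edges of $\Gamma$ is balanced at every vertex outside $h^{-1}(\bu)$.
\end{lemma}

\begin{proof}
Let $s_j$ be the sum of the $a_V(E)$ with $E\in S$ and $h(V)=u_j$. Summing over the two endpoints of each edge of $S$ gives
\begin{equation}\label{e:moment}
\sum_j s_j\wedge u_j=0,\qquad \sum_j\langle s_j,u_j\rangle=-\sum_{E\in S}\operatorname{length}(E)\,|a_V(E)|^2 .
\end{equation}
By the first equation all $s_j$ vanish, which contradicts the second.
\end{proof}

A \emph{regular curve through $\bu$} is a tropical curve with marked vertices $\bq=(q_1,\dots,q_n)$ such that
\begin{itemize}
\item $h(q_j)=u_j$ and $2\le|\Delta(q_j)|\le k_j+1$;
\item every component of $\Gamma\setminus\bq$ is a tree with exactly one end;
\item no unmarked vertex is flat.
\end{itemize}
Its genus is $g$ if $q_j$ is given the genus $k_j+1-|\Delta(q_j)|$. We orient each tree towards its end. An unmarked vertex then has two non-parallel incoming edges, so a regular curve is determined by $\bu$ and by its combinatorial type, for which there are finitely many choices. Removing finitely many further rational hyperplanes from the space of configurations, we make the set of types that occur locally constant. The remaining $\bu$ are called \emph{generic}.

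Several edges may leave $q_j$ in the same direction, so unmarked vertices need not be trivalent even for generic $\bu$. Given an unmarked vertex $V$, choose generic lines parallel to its incoming edges and set
\[\BG(V)=\sum_{\Gamma'}\prod_{V'\in\Gamma'}[\mu(V')] .\]
Here $\Gamma'$ runs over the trivalent trees of degree $\Delta(V)$ whose ends corresponding to the incoming edges lie on these lines. The sum is independent of the lines (see \cite{FS,GS}, or \eqref{e:bou} below). For trivalent $V$ it is $[\mu(V)]$. More generally, if the incoming edges are $E_0,\dots,E_s$ and $E_1,\dots,E_s$ are parallel, there is a single tree $\Gamma'$, and
\begin{equation}\label{e:par}
\BG(V)=\prod_{i=1}^s\bigl[\,|a_V(E_0)\wedge a_V(E_i)|\,\bigr].
\end{equation}

\subsection{Logarithmic invariants}
Let $X$ be a smooth projective toric surface whose fan contains the rays of $\Delta$. Let $Y\to X$ be the blow-up of the $k_j$ infinitely near points of each $Z_j$, with exceptional chains $\mathcal E_{j,1},\dots,\mathcal E_{j,k_j}$. Then
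\[I_j\mathcal O_Y=\mathcal O_Y(-F_j),\qquad F_j=\sum_i i\,\mathcal E_{j,i}.\]
Let $D\subset Y$ be the union of the toric boundary and all exceptional curves. Denote by $M_\gamma(\Delta,\bk)$ the space of stable logarithmic maps \cite{GrS} of genus $\gamma$ to $(Y,D)$ with $|\Delta|$ \emph{boundary markings} of contact orders $\Delta$ and $n$ further markings, the $j$-th of which has contact order one with $\mathcal E_{j,k_j}$. These data determine the curve class. Since $K_Y+D=\sum(i+1)\mathcal E_{j,i}$, the virtual dimension is $\gamma-g$. With $\lambda_i$ the Chern classes of the Hodge bundle $\mathbb E$, put
\begin{equation}\label{e:N}
N(\Delta,\bk)=\sigma^{|\Delta|-2|\bk|}\sum_{\gamma\ge0}\hbar^{2\gamma-2+|\Delta|}\int_{[M_\gamma(\Delta,\bk)]^{\vir}}(-1)^{\gamma-g}\lambda_{\gamma-g}.
\end{equation}
This series vanishes if $g<0$. Otherwise it is a power series with constant term $\deg[M_g(\Delta,\bk)]^{\vir}$. It is independent of the jets by deformation invariance, and of $X$ by \cite{AW}. In particular it is $GL_2(\Z)$-invariant.

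We shall use Bousseau's theorem for fixed boundary points \cite[Theorem 6]{Bou}, in the case of no interior points. For a non-flat vertex $V$ with incoming edges $E_1,\dots,E_s$ and one outgoing edge, it states that
\begin{equation}\label{e:bou}
\sum_{\gamma\ge0}\hbar^{2\gamma-1+s}\int_{[M_\gamma(\Delta(V),\emptyset)]^{\vir}}(-1)^\gamma\lambda_\gamma\prod_{i=1}^s\wt(E_i)\ev_i^*(\pt)=\sigma^{s-1}\BG(V),
\end{equation}
where $\ev_i$ is the evaluation map to the corresponding toric divisor. If $V$ is flat, all the maps cover fibres of a ruling. For $s\ge2$ the left side is then zero, since generic points lie on different fibres. For $s=1$ it is $1$: genus zero contributes one cyclic cover, with $\wt(E_1)$ automorphisms, and the other terms contain $\lambda_\gamma^2=0$.

\section{Characteristic numbers as logarithmic invariants}\label{s:enum}

In this section we prove the following statement.

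\begin{theorem}\label{t:enum}
Let $\Delta$ be primitive and $g\ge0$. Suppose that all $k_j\le2$, or that $g\le1$. Then
\[N(\Delta,\bk)\big|_{\hbar=0}=|\Aut\Delta|\cdot CN_g(\Delta,\bk).\]
\end{theorem}

We first bound the number of conditions that one component of a stable map can satisfy (Lemma \ref{l:comp}). We then control the components that map to the boundary or to the points $p_j$ (Lemma \ref{l:cluster}), and finally add up the estimates.

Let $A$ be a smooth connected projective curve of genus $g_A$ with $r_A$ punctures, and put $d_A=g_A+r_A-1$. Let $\varphi$ be a finite map from the punctured curve to $\T$, of degree $m$ onto its image $B$. Let $Q\subset A$ be a finite set of points lying over the $p_j$, and let $J$ be the set of indices $j$ that occur. For $b\in Q$ over $p_j$ choose an integer $1\le o(b)\le\ord_b\varphi^*I_j$, and put
\[\nu_A=|J|+\sum_{b\in Q}(o(b)-1).\]

\begin{lemma}\label{l:comp}
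Suppose that either
\begin{enumerate}
\item[(i)] over each $p_j$ the numbers $o(b)$ sum to at most $2$, or
\item[(ii)] $g_A\le1$.
\end{enumerate}
If $d_A\le\nu_A$, then one of the following holds:
\begin{enumerate}
\item[(a)] $d_A=\nu_A$, $m=1$, and $B$ is smooth at $p_j$ for all $j\in J$;
\item[(b)] $d_A=\nu_A$, and some puncture of $A$ has weight greater than $1$;
\item[(c)] hypothesis {\rm(i)} fails, $g_A=1$, $d_A=\nu_A-1$, and at least two punctures of $A$ have weight greater than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d_A\ge1$, the set $J$ is nonempty. Consider $A$ as a cover of the normalization of $B$. Let $\rho$, $\rho_Q$ and $\rho_\infty$ be its total ramification off the punctures, on $Q$ and at the punctures, respectively. Then
\begin{equation}\label{e:RH}
2g_A-2+r_A=m(2g_B-2+r_B)+\rho .
\end{equation}

{\it Step 1: hypothesis (i).} Here $\nu_A=|J|+s$, where $s\le|J|$ is the number of points with $o(b)=2$. Let $s'$ of them be ramification points. Each of the others gives a singular branch of $B$ or a smooth branch tangent to $Z_j$. By Lemma \ref{l:dim},
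\[d_B\ge|J|+s-s'.\]
If $m=1$, then $s'=0$ and equality must hold. Hence $B$ is immersed, the $s$ branches are smooth, and a singular point $p_j$ would increase $\sum c_j$. This is case (a).

If $m\ge2$, we use \eqref{e:RH} and $2g_B-2+r_B\ge d_B-1\ge s'-1$ to obtain
\[2(d_A-d_B)=(m-1)(2g_B-2+r_B)+\rho+r_A-r_B\ge2s'-1+r_A-r_B .\]
Thus $d_A\ge d_B+s'\ge\nu_A$. If all punctures of $A$ have weight $1$, then $r_A=mr_B\ge r_B+2$ and the inequality is strict. So we are in case (b).

{\it Step 2: $g_A\le1$ and $m=1$.} If $B$ is smooth at all $p_j$, $j\in J$, then $d_A\ge\nu_A$ by Lemma \ref{l:dim}. We show that $d_A>\nu_A$ if $B$ is singular at some $p_j$, $j\in J$. The method of moving a singular point is due to Xu \cite{Xu}.

As the jets are very general, we may assume that $B$, together with the jets and the points of $Q$, is a general member of a family that dominates the space of $n$-tuples of jets. We may also assume that in this family $p_j$ stays singular, and that the multiplicities of the branches and the orders of the ideals on them are constant. Every first order deformation of the jets then lifts to the family.

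Write $I_j=(\eta,\xi^{k_j})$ with $\{\xi=0\}$ transverse to all branches. For $b\in Q$ over $p_j$ put $e(b)=\ord_b\xi$, and let $\kappa$ be the maximum of $\lceil o(b)/e(b)\rceil$ over these points. Keep the other jets fixed, and deform $Z_j$ by replacing the coordinates with $\xi-\eps\alpha$ and $\eta-\eps\beta\xi^{\kappa-1}$, where $\eps^2=0$. In a local parameter $t$ at $b$, with $e=e(b)$ and $o=o(b)$, a lift satisfies
\[\delta\xi=\alpha+O(t^e),\qquad\delta\eta=\beta\xi^{\kappa-1}+O(t^o).\]
So the form \eqref{e:form} is a unit times
\[\alpha\,d\eta-\beta\xi^{\kappa-1}d\xi+O(t^{o+e-1})\,dt .\]
It vanishes to order at least $o(b)-1$ at the points of $Q$ over $p_j$. The same computation with $\alpha=\beta=0$ shows that it vanishes to order at least $o(b)$ at the other points of $Q$.

If $\alpha\ne0$, the form is nonzero, because the singular point $p_j$ moves and hence so does $B$. If $\alpha=0$ and $\beta\ne0$, it is nonzero on a branch with $(\kappa-1)e<o$. We thus have two independent sections of a line bundle of degree at most $2g_A-2+r_A-(\nu_A-1)$. In genus $0$ or $1$ such a bundle has degree at least $g_A+1$. This gives $d_A\ge\nu_A+1$.

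{\it Step 3: $g_A\le1$ and $m\ge2$.} Define $\nu_B$ using the image of $Q$ in the normalization of $B$ and the full orders of the ideals there. By Step 2, $d_B\ge\nu_B$. We also have $\nu_A\le|J|+m(\nu_B-|J|)+\rho_Q$. Together with \eqref{e:RH} this yields
\begin{equation}\label{e:cover}
d_A-\nu_A\ge m(d_B-\nu_B+g_B)+(m-1)(|J|-1)+(\rho-\rho_Q)-g_A .
\end{equation}
The first three terms are nonnegative, so $d_A\ge\nu_A-g_A$. Since $d_A\le\nu_A$ and $m>g_A$, the first term is zero. Hence $g_B=0$, and $B$ is smooth at the $p_j$, $j\in J$, by Step 2. Therefore $\rho+\rho_\infty=2m-2+2g_A$ and $\rho_Q\le(m-1)|J|$, and \eqref{e:cover} gives
\[\rho_\infty\ge m-1+g_A+(\nu_A-d_A).\]
One puncture contributes at most $m-1$ to $\rho_\infty$, so we are in case (b) or (c).
\end{proof}

Let $f:C\to Y$ be a point of $M_\gamma(\Delta,\bk)$. A component of $C$ is \emph{main} if its image in $X$ is a curve meeting $\T$. A \emph{cluster} is a connected component of the union of all other components, all nodes and all markings. A cluster maps either to a point of $\T$ or into the toric boundary, and we call it \emph{interior} or \emph{boundary} accordingly. For a cluster $G$, let $g_G$ be its arithmetic genus (zero for a point), $a_G$ the number of points of the normalized main components lying on it, and $e_G$ the number of its boundary markings. The punctures of a main component are its points on boundary clusters. Let $G_j$ be the cluster containing the marking associated with $Z_j$.

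\begin{lemma}\label{l:cluster}
{\rm(1)} The orders of $I_j$ at the points of the normalized main components lying on $G_j$ sum to at least $k_j$.

{\rm(2)} Let $\Delta$ be primitive. A boundary cluster satisfies $g_G+e_G\ge1$, with equality only if it is a single marked point.
\end{lemma}

Part (1) is an analogue of the inequality for ghost components in \cite{CM}.

\begin{proof}
The degree of a divisor supported on $D$ along a component of $C$ is the sum of the corresponding contact orders at the special points of that component. The two contact orders at a node are opposite \cite{GrS}.

(1) The claim is clear if $G_j$ is a point. Otherwise the degree of $F_j$ on $G_j$ is $k_j$ minus the sum in question. This degree is at most zero, because $\mathcal O_Y(-F_j)$ is generated by sections over $X$.

(2) Choose a tropical curve of the type of $f$, possibly with contracted edges. It maps the main components to $0\in\R^2$, and the components of $G$ to balanced vertices different from $0$. The second identity in \eqref{e:moment}, applied with the single point $0$, shows that $e_G\ge1$.

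Suppose that $g_G=0$ and $e_G=1$. By induction from the leaves of the tree towards its end, every non-contracted edge lies on a ray from $0$ and points away from $0$. So the weights of the punctures on $G$ add up to the weight of the end, which is $1$. Hence $a_G=1$, and all toric divisors have degree zero on each component of $G$. A contracted rational tree with only two special points is unstable, so $G$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:enum}]
Let $f\in M_g(\Delta,\bk)$, and let $A$ run over its normalized main components. Computing the genus of $C$ we find
\begin{equation}\label{e:euler}
|\bk|=\sum_Ad_A+\sum_{G\text{ boundary}}(g_G+e_G-1)+\sum_{G\text{ interior}}(g_G+a_G-1).
\end{equation}
By Lemma \ref{l:cluster}(1), we can choose a set $Q_j$ of points of main components on $G_j$, and integers $1\le o(b)\le\ord_bI_j$ for $b\in Q_j$, with sum $k_j$. This defines $\nu_A$ for each $A$, and Lemma \ref{l:comp} applies. We have
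\begin{equation}\label{e:need}
\sum_A\nu_A\ge n+\sum_j(k_j-|Q_j|)\ge|\bk|-\sum_j(a_{G_j}-1).
\end{equation}
Equality holds only if each $Q_j$ lies on one component and $|Q_j|=a_{G_j}$. Combining \eqref{e:euler} and \eqref{e:need}, we get
\begin{equation}\label{e:total}
0\ge\sum_A(d_A-\nu_A)+\sum_{G\text{ boundary}}(g_G+e_G-1)+\sum_{\substack{G\text{ interior}\\ G\ne G_1,\dots,G_n}}(g_G+a_G-1)+\sum_jg_{G_j}.
\end{equation}

A summand can be negative only in case (c) of Lemma \ref{l:comp}. In that case $g=g_A=1$, so there is just one such component and the dual graph of $C$ is a tree. The two punctures of weight greater than $1$ then lie on different clusters. Each of these contributes at least $1$ by Lemma \ref{l:cluster}(2), contradicting \eqref{e:total}.

Hence all summands vanish and \eqref{e:need} is an equality. The boundary clusters are marked points, so all punctures have weight $1$, and every $A$ is in case (a). It follows that $a_{G_j}=|Q_j|=1$. Now every cluster has $a_G=1$ and $g_G=0$, so there is only one main component. Its image is a curve counted by $CN_g(\Delta,\bk)$. The strict transform of this curve already has the class of $f$. The remaining components are therefore contracted in $Y$, and by stability there are none.

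Conversely, a counted curve with labeled punctures gives exactly one point of $M_g(\Delta,\bk)$, without automorphisms. Near this point, the moduli space is the fibre over $(Z_1,\dots,Z_n)$ of the map that sends an immersed curve of degree $\Delta$ and genus $g$ with $n$ marked points to its jets at these points. The source of this map is smooth, since the logarithmic normal bundle is the canonical bundle twisted by the punctures and has no $H^1$. So the general fibre is reduced. Thus $M_g(\Delta,\bk)$ is a reduced finite scheme, and its virtual class is its fundamental class.
\end{proof}

\section{Tropical formula for the logarithmic invariants}\label{s:trop}

In this section $\Delta$ and $\bk$ are arbitrary. We express $N(\Delta,\bk)$ through the one-jet series
\[t_k(\Delta)=N(\Delta,(k)),\]
and find a linear relation among the latter. Note that $t_k(\Delta)=0$ if $|\Delta|>k+1$.

\subsection{The degeneration formula}
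We recall the result of Ranganathan \cite[Theorem B]{R}, in the form given by Maulik and Ranganathan \cite[Theorem B and Section 8]{MR}; see also \cite[Theorem 31]{R2}. Consider a projective simple normal crossings degeneration of a pair $(Y,D)$. Let $\Sigma$ be the polyhedral complex dual to its central fibre and its horizontal boundary. A tropical map $\Gamma\to\Sigma$, with genera and curve classes at the vertices, is \emph{rigid} if it has no deformation of the same combinatorial type.

After a base change, a vertex $V$ of a rigid map determines a pair $Y_V$, namely the component of the central fibre obtained by subdividing $\Sigma$ at the image of $V$. It also determines a space $M_V$ of logarithmic maps to $Y_V$, with contact orders given by the edges at $V$. A bounded edge $E$ determines a common divisor $D_E$ of the two adjacent pairs. Let $\Ev_V$ be a sufficiently fine logarithmic blow-up of the product of the $D_E$ over the bounded edges at $V$, and modify $M_V$ so that it maps to $\Ev_V$. Let $\delta\subset\prod_V\Ev_V$ be the strict transform of the diagonal. The formula states that, after pushing forward to the space of underlying stable maps, the virtual class for $(Y,D)$ specializes to
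\begin{equation}\label{e:deg}
\sum_{\Gamma\text{ rigid}}\frac{\prod_{E\text{ bounded}}\wt(E)}{|\Aut\Gamma|}\ \ev^*[\delta]\cap\prod_V[M_V]^{\vir}.
\end{equation}

\subsection{Reduction to regular curves}

\begin{theorem}\label{t:trop}
For generic $\bu$,
\[N(\Delta,\bk)=\sum_\Gamma\frac1{|\Aut\Gamma|}\prod_{j=1}^nt_{k_j}(\Delta(q_j))\prod_{V\notin\bq}\BG(V),\]
where the sum is over the regular curves of degree $\Delta$ through $\bu$.
\end{theorem}

\begin{proof}
{\it Step 1: the degeneration.} We may assume that $\bu$ is rational. After rescaling, choose a projective unimodular decomposition of $\R^2$ with the $u_j$ among its vertices and with asymptotic fan that of $X$. It defines a toric degeneration of $X$. Translating $Z_j$ by the one-parameter subgroup $u_j$ gives a family of jets, whose limit lies in the open torus of the component of $u_j$. Blowing up these families gives a degeneration of $(Y,D)$. Its complex $\Sigma$ is $\R^2$ with the cone complex of the $j$-th exceptional chain attached at $u_j$.

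A rigid map has no contracted edge. It also has no vertex outside $\R^2$, since its part in an attached cone complex could be rescaled. So it is a tropical curve of degree $\Delta$, in which the $j$-th marking is attached to a vertex $q_j$ over $u_j$.

{\it Step 2: dimensions.} The integrand in \eqref{e:N} can be replaced by the total Chern class $c(\mathbb E^\vee)$, which is multiplicative under gluing. Insert it in \eqref{e:deg} and consider a term with $\lambda_{i_V}$ at each vertex $V$. If $V$ has genus $\gamma_V$, then $\gamma'_V=\gamma_V-i_V\ge0$. The push-forward $z_V$ of $(-1)^{i_V}\lambda_{i_V}\cap[M_V]^{\vir}$ to $\Ev_V$ has dimension
\[\gamma'_V+|\Delta(V)|-1-k_V,\]
where $k_V=k_j$ for $V=q_j$ and $k_V=0$ for unmarked $V$. The term vanishes unless these dimensions are nonnegative and add up to the number of bounded edges, which is the codimension of $\delta$. Group the unmarked vertices and the edges by the components $K$ of $\Gamma\setminus\bq$, and let $e(K)$ be the number of ends of $K$. The last condition becomes
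\begin{equation}\label{e:count}
\sum_j\dim z_{q_j}+\sum_K\Bigl(e(K)-1+b_1(K)+\sum_{V\in K}\gamma'_V\Bigr)=0 .
\end{equation}
By Lemma \ref{l:bounded}, $e(K)\ge1$. Hence each $K$ is a tree with one end, $\gamma'_V=0$ at all unmarked vertices, and each $z_{q_j}$ is a zero-cycle. Moreover, no unmarked vertex lies over a point $u_j$, by Lemma \ref{l:bounded} applied to the part of $K$ that precedes such a vertex. So $Y_V$ is toric for unmarked $V$.

{\it Step 3: gluing.} Each $D_E$ is $\PP^1$, and $\delta$ is a toric compactification of $\prod_E\C^*$. Write $\pt_E$ for the pull-back of the point class of $D_E$. The point class of the toric variety $\Ev_V$ is the product of the $\pt_E$ over the bounded edges at $V$. Therefore
\[z_{q_j}=\deg(z_{q_j})\prod_{E\ni q_j}\pt_E,\qquad z_V\prod_{E\text{ incoming}}\pt_E=n_V\prod_{E\ni V}\pt_E\quad(V\notin\bq),\]
where $n_V$ is the degree of the left side. Apply these identities on $\delta$, following the orientation of the trees. Since $\prod_E\pt_E$ has degree one on $\delta$, the integral of $\prod_Vz_V$ over $\delta$ is $\prod_j\deg(z_{q_j})\prod_{V\notin\bq}n_V$.

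Each bounded edge is incoming for exactly one unmarked vertex, and we assign the factor $\wt(E)$ of \eqref{e:deg} to this vertex. Now sum over the genera. An unmarked vertex contributes the left side of \eqref{e:bou}, and $q_j$ contributes $\sigma^{2k_j-|\Delta(q_j)|}t_{k_j}(\Delta(q_j))$. The powers of $\sigma$ multiply to $\sigma^{2|\bk|-|\Delta|}$. Unmarked bivalent vertices contribute $1$, and the other flat unmarked vertices contribute $0$. Erasing the unmarked bivalent vertices leaves a regular curve. Conversely, a regular curve comes from exactly one rigid graph, obtained by subdividing it where it passes from one cell of $\Sigma$ to another.
\end{proof}

\subsection{The exchange relation}
Let $v,w\in\Z^2$ with $v\wedge w\ne0$. A \emph{$(v,w)$-chain} is a multiset $\bc=\{c_1,\dots,c_s\}$ of lattice vectors in the open cone spanned by $-v$ and $w$, with sum $w-v$. There are finitely many such chains. We order the $c_i$ by direction from $-v$ to $w$, and put
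\[\langle\bc\rangle=\frac1{|\Aut\bc|}\prod_{i=1}^s\bigl[\,|(v+c_1+\dots+c_{i-1})\wedge c_i|\,\bigr].\]

\begin{definition}
A function $W$ on unordered degrees satisfies the \emph{exchange relation} if, for every list $\Delta'$ of nonzero lattice vectors with sum $v\ne0$,
\begin{equation}\label{e:ex}
\sum_{\substack{w\in\Delta'\\ v\wedge w\ne0}}\operatorname{sign}(v\wedge w)\sum_{(v,w)\text{-chains }\bc}\langle\bc\rangle\,W\bigl((\Delta'\setminus w)\cup\bc\bigr)=0 .
\end{equation}
\end{definition}

\begin{proposition}\label{p:ex}
The function $t_k$ satisfies the exchange relation.
\end{proposition}

\begin{proof}
Consider the degree $\Delta'\cup\{-v\}$ with one jet of length $k$. Integrate $c(\mathbb E^\vee)$ times the class $\wt(v)\ev^*(\pt)$ at the marking of $-v$. We compute this series as above, with $u_1=0$.

The toric divisor of $-v$ degenerates to a chain of curves, one for each unbounded edge of $\Sigma$ in the direction $-v$. We let the point specialize to the curve of an edge on a line $\{x:v\wedge x=\ell\}$ with $\ell\ne0$. Then only rigid maps whose end $-v$ lies on this line contribute. We call this end \emph{fixed} and regard it as incoming. Lemma \ref{l:bounded} remains true if $S$ is allowed to contain the fixed end, since the first identity in \eqref{e:moment} would give $\ell=0$. Equation \eqref{e:count} holds with $e(K)$ counting only the other ends. So Steps 2 and 3 apply without change.

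A subtree that does not contain the fixed end has no non-flat vertex, because all its edges lie on rays from $0$. Hence a contributing curve consists of the marked vertex, of ends leaving it, and of a broken line from the fixed end to an end $w\in\Delta'$. The broken line absorbs edges $c_1,\dots,c_s$, $s\ge1$, that leave the marked vertex. The product of its directing vector with the position vector stays equal to $\ell$. So its position turns monotonically around $0$ from the direction $-v$ to the direction $w$, within the half-plane where $v\wedge x$ has the sign of $\ell$. Thus $v\wedge w$ has the sign of $\ell$, and the $c_i$ form a $(v,w)$-chain.

Conversely, for such a chain the vectors $v+c_1+\dots+c_{i-1}$ lie in the cone spanned by $v$ and $w$. The broken line therefore meets the rays of the $c_i$ in turn, and the curve exists and is unique. By \eqref{e:par} it contributes
\[\sigma^{2k+1-|\Delta'|}\langle\bc\rangle\,t_k\bigl((\Delta'\setminus w)\cup\bc\bigr).\]
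Equating the results for $\ell>0$ and $\ell<0$ gives \eqref{e:ex}.
\end{proof}

\section{Refined tropical invariants}\label{s:ref}

In this section we solve the exchange relation and deduce the main theorems.

\subsection{Definition of the refined count}\label{s:def}
For a nonempty partition $\bm=(m_1,\dots,m_l)$, let $\Delta_{\bm}$ be the degree consisting of the vectors $(m_i,0)$ and of $|\bm|$ copies of $(-1,0)$.

\begin{theorem}\label{t:weights}
For each $k\ge1$ there is a unique function $T_k$ on degrees, with values in $\mathcal R$, that satisfies the exchange relation, vanishes for $|\Delta|>k+1$, and has
\[T_k(\Delta_{(k)})=\frac{k!}{[k]},\qquad T_k(\Delta_{\bm})=0\quad\text{for }\bm\ne(k).\]
It is $GL_2(\Z)$-invariant, and each of its values is given by a finite recursion.
\end{theorem}

\begin{definition}
The \emph{refined weight} of a regular curve is
\[\GS_y(\Gamma)=\frac1{|\Aut\Gamma|}\prod_{j=1}^nT_{k_j}(\Delta(q_j))\prod_{V\notin\bq}\BG(V).\]
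We put
\[\GS_y(\Delta,\bk,\bu)=\frac1{|\Aut\Delta|}\sum_\Gamma\GS_y(\Gamma),\]
where the sum is over the regular curves of degree $\Delta$ through $\bu$. Dividing by $|\Aut\Delta|$ amounts to forgetting the labels of the ends.
\end{definition}

The main results of the paper are the following two theorems.

\begin{theorem}\label{t:inv}
For all $\Delta$ and $\bk$, the count $\GS_y(\Delta,\bk)=\GS_y(\Delta,\bk,\bu)$ is independent of the generic configuration $\bu$. Moreover, there are series $a_k\in1+\hbar\,\Q[[\hbar]]$, depending only on $k$, such that
\begin{equation}\label{e:main}
N(\Delta,\bk)=a_{k_1}\cdots a_{k_n}\cdot|\Aut\Delta|\cdot\GS_y(\Delta,\bk),\qquad y=e^{i\hbar}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:cn}
Let $P$ be any convex lattice polygon and $g\ge0$. If all $k_j\le2$, or if $g\le1$, then
\[\GS_y(\Delta(P),\bk)\big|_{y=1}=CN_g(\Delta(P),\bk).\]
\end{theorem}

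\subsection{Solving the exchange relation}
The only $(v,w)$-chain with one element is $\{w-v\}$. So, modulo values of $W$ on degrees with more than $|\Delta'|$ vectors, \eqref{e:ex} reads
\begin{equation}\label{e:lead}
\sum_{w\in\Delta'}[v\wedge w]\,W\bigl((\Delta'\setminus w)\cup\{w-v\}\bigr)\equiv0 .
\end{equation}
At $y=1$ this is the equation for Poisson traces on a symmetric power of $\T$, which were classified by Etingof and Schedler \cite{ES}. We need a constructive statement over $\mathcal R$.

\begin{lemma}\label{l:rec}
Let $|\Delta|=s$. Finitely many relations \eqref{e:lead} with $|\Delta'|=s$ express $W(\Delta)$ as an $\mathcal R$-linear combination of the values $W(\Delta_{\bm})$ with $|\Delta_{\bm}|=s$, modulo values on degrees with more than $s$ vectors.
\end{lemma}

\begin{proof}
Fix a primitive vector $e$, and suppose that $z\in\Delta$ is not parallel to $e$. Apply \eqref{e:lead} to $\Delta'=(\Delta\setminus z)\cup\{e\}$, so that $v=e-z$. Each copy of $e$ contributes $[e\wedge z]W(\Delta)$, and $[e\wedge z]$ is invertible in $\mathcal R$. A term with $w\ne e$ involves the degree obtained from $\Delta$ by the replacement
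\begin{equation}\label{e:move}
\{z,w\}\longmapsto\{e,\ z+w-e\},
\end{equation}
which increases the number of copies of $e$. After finitely many steps, only degrees parallel to $e$ remain.

Doing this with $e=(0,-1)$, we reduce to vertical degrees. Now do it again with $e=(-1,0)$. In a vertical degree every vector other than $e$ has nonnegative first coordinate, and \eqref{e:move} preserves this property. The horizontal degrees with this property are exactly the $\Delta_{\bm}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:weights}, \ref{t:inv} and \ref{t:cn}]
Apply Lemma \ref{l:rec} with descending induction on $|\Delta|$. It shows that a function with values in $\C[[\hbar]]$ and the properties required of $T_k$ is unique, takes values in $\mathcal R$, and is computed by a finite recursion. We construct such a function by normalizing $t_k$.

Suppose that $|\Delta_{\bm}|\le k+1$ and $\bm\ne(k)$, so that $|\bm|<k$. Take $X=\PP^1\times\PP^1$. A map of degree $\Delta_{\bm}$ covers the fibre through the support of the jet $|\bm|$ times. If the jet is transverse to this fibre, the sum of orders in Lemma \ref{l:cluster}(1) is at most $|\bm|$. Hence the moduli space is empty in every genus, and $t_k(\Delta_{\bm})=0$.

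Next let $\Delta'$ consist of $(k,1)$ and $k$ copies of $(-1,0)$. The exchange relation gives
\[[k]\,t_k(\Delta_{(k)})=k\,t_k(\Delta^\circ),\]
where $\Delta^\circ$ consists of $(k,1)$, $(-1,-1)$ and $k-1$ copies of $(-1,0)$. In suitable toric coordinates, the curves of degree $\Delta^\circ$ are graphs of polynomials of degree $k-1$. Exactly one of them, the graph of the Taylor polynomial, contains a general jet of length $k$. By Theorem \ref{t:enum} in genus zero, $t_k(\Delta^\circ)$ has constant term $(k-1)!$. So
\[a_k=\frac{[k]}{k!}\,t_k(\Delta_{(k)})\]
has constant term $1$. By Proposition \ref{p:ex}, the function $T_k=t_k/a_k$ has all the properties stated in Theorem \ref{t:weights}.

Theorem \ref{t:trop} now becomes \eqref{e:main}, whose left side does not involve $\bu$. This proves Theorem \ref{t:inv}. Setting $\hbar=0$ and using Theorem \ref{t:enum} gives Theorem \ref{t:cn}.
\end{proof}

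\subsection{Points and contact elements}
We record one case of \eqref{e:ex}. Let $\Delta'$ consist of $(-s,1)$ and of horizontal vectors $(m_i,0)$ with $\sum m_i=s>0$, so that $v=(0,1)$. For $w=(m_i,0)$ the only chain is $\{(m_i,-1)\}$. For $w=(-s,1)$, the vectors of a chain have second coordinates that are less than $1$ and sum to zero, so they are horizontal. The relation becomes
\begin{multline}\label{e:floor}
\sum_i[m_i]\,W\bigl(\{(m_l,0)\}_{l\ne i}\cup\{(-s,1),(m_i,-1)\}\bigr)\\
=\sum_{\bc\vdash s}\frac{\prod_l[c_l]}{|\Aut\bc|}\,W\bigl(\{(m_l,0)\}_l\cup\{(-c_l,0)\}_l\bigr).
\end{multline}

\begin{proposition}\label{p:explicit}
Let $v$ have weight $m$. Then $T_1(\{v,-v\})=1$, and
\[T_2(\{v_1,v_2,v_3\})=[v_1\wedge v_2]^+,\qquad T_2(\{v,-v\})=-\frac{[0]^+}{2}\sum_{a=1}^{m-1}\frac{[a][m-a]}{[m]} .\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:rec}, a function on degrees with exactly $k+1$ vectors equals $T_k$ if it satisfies \eqref{e:lead} and has the right values on the $\Delta_{\bm}$. For $k=1$ the constant $1$ is such a function.

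For $k=2$ we have $[0]^+=2/[2]$. Let $\Delta'=\{w_1,w_2,w_3\}$, and put $\alpha=w_2\wedge w_3$, $\beta=w_3\wedge w_1$, $\gamma=w_1\wedge w_2$. Then \eqref{e:lead} is the identity
\[[\beta-\gamma][\alpha]^++[\gamma-\alpha][\beta]^++[\alpha-\beta][\gamma]^+=0,\]
which holds because the twelve monomials of the numerator cancel in pairs. Finally, apply \eqref{e:floor} with the single horizontal vector $(m,0)$. Its left side is $[m]\,T_2(\Delta_{(1)})=0$ by $GL_2(\Z)$-invariance, and the last formula follows.
\end{proof}

\begin{proposition}\label{p:compare}
Let $\Delta=\Delta(P)$, and let $\bk$ consist of $n_1$ ones and $n_2$ twos. If $g\le1$, or $n_2\le1$, or $P$ is $h$-transversal, then $\GS_y(\Delta,\bk)$ equals the invariant of \cite[Theorems 5.6 and 5.8]{ShS}.
\end{proposition}

\begin{proof}
In the third case we take $\bu$ in Mikhalkin position. In both counts, group the curves by their \emph{reduction}, obtained by merging every cycle of two parallel edges into a single edge. In all three cases the reductions are trivalent apart from bivalent marked points \cite[Lemmas 2.16 and 4.5]{ShS}. Both counts give trivalent vertices the weights $[\mu]$ and $[\mu]^+$. They can thus differ only along an edge of the reduction that has a point $q_j$ with $k_j=2$ in its interior. Two such edges have no common endpoint: in the first two cases there is at most one of them, and in the third they are horizontal edges joining floors.

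Consider such an edge, of weight $m$. For $m=1$ it contributes zero to both counts. For $m\ge2$ it is bounded, and we write $m\nu_1$ and $m\nu_2$ for the multiplicities of its endpoints. Both local contributions are $\frac12[0]^+$ times a sum over the splittings $m=a+b$. Put $\phi=[a][b]/[m]$. In our count, $q_j$ either sends a double edge to one of the endpoints or is bivalent. This gives
\[[a\nu_1][b\nu_1][m\nu_2]+[m\nu_1][a\nu_2][b\nu_2]-\phi\,[m\nu_1][m\nu_2].\]
In \cite[Definition 5.2]{ShS}, the double edge either reaches one of the endpoints or is centrally embedded. This gives
\[\bigl([a\nu_1][b\nu_1]-\phi[m\nu_1]\bigr)[m\nu_2]+[m\nu_1]\bigl([a\nu_2][b\nu_2]-\phi[m\nu_2]\bigr)+\phi\,[m\nu_1][m\nu_2].\]
The two expressions are equal.
\end{proof}

By the comparisons made in \cite{ShS,Me}, we also recover the invariants of \cite{GS,SS,Me}. In particular, M\'evel's invariants depend in every genus only on the lattice equivalence class of the polygon.

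\begin{remark}\label{r:nogo}
The proof of \cite[Proposition A.3]{ShS} considers a wall-crossing equation whose right side has the form
\[U\,[w_2\nu_2][w_1\nu_2]^++U'\,[w_1\nu_2][w_2\nu_2]^+,\]
with $U$ and $U'$ independent of $\nu_2$. It derives a contradiction from the claim that the quotient of this expression by $[(w_1+w_2)\nu_2]$ depends on $\nu_2$. However, $U=U'$ is precisely the identity displayed in \cite[Section 5.7]{ShS}. The quotient is therefore $[0]^+U$, and no contradiction arises. Note also that our local pieces are not the five kinds listed in that appendix. We allow unmarked vertices of any valency, and we use bivalent marked vertices in place of centrally embedded cycles.
\end{remark}

\appendix
\section{Failure of the correspondence for longer jets in higher genus}\label{s:app}

\begin{proposition}\label{p:fail}
Let $P=\conv\{(\pm1,0),(0,\pm3)\}$ and $\bk=(3,3)$, so that $g=3$. Then
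\[\GS_y(\Delta(P),\bk)\big|_{y=1}=53,\qquad CN_3(\Delta(P),\bk)\le52 .\]
\end{proposition}

\begin{proof}
{\it Step 1: the weights at $y=1$.} For $|\Delta|=4$, the value $T_3(\Delta)$ is $2$ minus the number of ways to split $\Delta$ into two pairs of opposite vectors. Indeed, the constant and the number of splittings both satisfy \eqref{e:lead}, because $v\wedge v=0$, and the values on $\Delta_{(3)}$ and $\Delta_{(1,1)}$ are right.

Let $F_m=T_3(\{(m,0),(0,1),(-m,-1)\})$ and $L_b=T_3(\{(1,0),(b,0),(-b-1,0)\})$. Relation \eqref{e:floor} for $(m_1,m_2)=(1,b)$ and $(b+1,-1)$ gives
\begin{align*}
F_b+bF_1&=(b+1)L_b+\tbinom{b+2}3-b,\\
(b+1)F_1-F_{b+1}&=bL_b+\tbinom{b+1}3 .
\end{align*}
Since $L_1=T_3(\Delta_{(2)})=0$, we find $F_1=F_2=0$, $F_3=1/3$ and $F_4=1$.

{\it Step 2: the tropical count.} The ends are $(\pm3,\pm1)$. Place $u_1$ to the left of $u_2$ on a line of very small positive slope. All edges point away from this line, so vertical components of opposite signs never cancel. An edge leaving $q_1$ horizontally to the left, or $q_2$ horizontally to the right, would meet no non-horizontal edge, so there are no such edges. Hence each $q_j$ has an upward and a downward edge. Comparing with the ends, it has exactly one of each, with vertical component $\pm1$.

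The other edges of $q_1$ point to the right and end on the downward edge of $q_2$. The other edges of $q_2$ point to the left and end on the upward edge of $q_1$. Their total weights $m$ and $m'$ satisfy $m+m'=6$. By \eqref{e:par}, a marked vertex together with its horizontal edges of total weight $m$ contributes
\[f_m=mF_m+\sum_{a+b=m}ab\]
for $m\ge1$, and $f_0=T_3(\Delta_{(1)})=0$. So $f_1=0$, $f_2=1$, $f_3=5$, $f_4=14$, and the count is $\sum_mf_mf_{6-m}=2\cdot14+25=53$.

{\it Step 3: the algebraic curves.} Use coordinates $(x,z)$ on $\T$ and write $Z_j$ as $x=\xi_j(z)$ modulo $(z-z_j)^3$. Put $Q=(z-z_1)^3(z-z_2)^3$. Let $G_t(z)$ be the polynomial of degree at most $5$ that is congruent to $z^3(\xi_j+t)^2/\xi_j$ modulo $(z-z_j)^3$ for $j=1,2$. Every curve with Newton polygon $P$ that contains the jets has an equation
\[z^3(x+t)^2/x=G_t(z)-cQ(z),\qquad t\ne0 .\]
Since $G_t-G_{-t}=4tz^3$, the pairs $(t,c)$ and $(-t,c)$ give the same curve. Put $t_j=-\xi_j(z_j)$ and $H_t=G_t/Q$. For $t=\pm t_j$ the curve is singular at $p_j$. For other $t$, its singular points correspond to the critical points in $\C^*$ of $H_t$ and of $H_{-t}$ with critical value $c$.

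A counted curve has arithmetic genus $5$ and is immersed. It has no tacnode, as tacnodal curves depend on only five parameters. So it has two nodes.

Away from its poles, $H_t$ has six critical points $\zeta_i(t)$ on $\PP^1$. They are the zeros of a binary sextic form whose coefficients are quadratic in $t$. The critical values $c_i(t)$ are $O(t^2)$ at infinity and locally bounded for $t\ne t_1,t_2$. Near $(t_j,z_j)$, up to a holomorphic summand, $H_t$ is a unit times $(z-z_j-\tau)^2/(z-z_j)^3$, where $\tau$ is a local coordinate at $t_j$. So two critical points behave as $z_j+\tau$ and $z_j+3\tau$. The first has a bounded critical value, and the value of the second has a simple pole.

The functions $H_0$, $H_{t_j}$ and $\lim_{t\to\infty}t^{-2}H_t$ have general polar parts of their respective orders, and hence only simple critical points away from the poles. So the discriminant of the sextic has degree $20$ in $t$, a double zero at each $t_j$, and $16$ other zeros counted with multiplicity.

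Consider the rational functions
\[S(t)=\prod_{i\ne l}\bigl(c_i(t)-c_l(t)\bigr),\qquad S'(t)=\prod_{i,l}\bigl(c_i(t)-c_l(-t)\bigr).\]
Neither is identically zero, since otherwise infinitely many curves of genus at most $3$ would satisfy our conditions.

The function $S$ is $O(t^{60})$ at infinity and has poles of order at most $10$ at $t_1$ and $t_2$. So it has at most $80$ finite zeros. As $c_i-c_l=O((\zeta_i-\zeta_l)^3)$, the $16$ zeros of the discriminant account for $48$ of them. A counted curve whose nodes both come from the same function $H_t$ accounts for two more. There are thus at most $16$ such curves.

Six factors of $S'$ are $O(t)$ at infinity, so $S'=O(t^{66})$. Its poles, at $\pm t_1$ and $\pm t_2$, have order at most $6$. So it has at most $90$ finite zeros, of which $6$ lie at $t=0$. Further, $z=0$ is a critical point of $H_t$ for two opposite values of $t$, and so is $z=\infty$. These critical points are simple for general jets. To see this, multiply $\xi_1$ and divide $\xi_2$ by a large constant: the rescaled $H_t$ tends to a general polar part at $z_1$ plus $t^2$ times a general polar part at $z_2$. Now $H_t-H_{-t}=4tz^3/Q$ vanishes to order three at $z=0$ and $z=\infty$. So at each of these four values of $t$ the corresponding factor of $S'$ vanishes to order at least three. At most $90-6-12=72$ zeros remain. A counted curve with one node from $H_t$ and one from $H_{-t}$ accounts for two of them, so there are at most $36$ such curves.

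Altogether, $CN_3(\Delta(P),\bk)\le16+36=52$.
\end{proof}

\end{document}
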